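\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Dz}{\mathcal{D}_{\zeta}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Contact Lax pairs, hydrodynamic reductions and linear degeneracy of multidimensional dispersionless systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We characterize the dispersionless systems that arise from contact Lax pairs. Consider an analytic determined system in $D\geq4$ independent variables whose dispersion relation is irreducible and involves all $D$ variables. We prove that it is integrable by hydrodynamic reductions without being linearly degenerate if and only if $D=4$ and the system has a nondegenerate contact Lax pair. For such systems this decides the linear degeneracy conjecture of Ferapontov, Khusnutdinova and Klein: it holds for $D\geq5$, for at most three components, and for hyperbolic systems, and it fails for $D=4$ with any number $n\geq4$ of components. We also show that a determined system with a nondegenerate contact Lax pair has at least four components and algebraic Lax functions. The results are illustrated by three infinite families of examples.
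\end{abstract}

\section{Introduction}

Integrable partial differential systems in four independent variables, or (3+1)D systems, are much harder to come by than those in two or three. Most of the known ones are \emph{dispersionless}, that is, quasilinear, homogeneous and of first order. A systematic source of such systems was found by Sergyeyev \cite{as18}, who obtained them as compatibility conditions for Lax pairs built from contact vector fields, see also \cite{asrat,asalg}. B\l aszak and Sergyeyev developed the related $R$-matrix theory in \cite{bs17} and surveyed the subject, with further examples, in \cite{bs19}.

These works give a way of producing integrable systems. They do not say which integrable systems are produced in this way, or whether the construction has a counterpart in more than four dimensions. To pose these questions one needs a notion of integrability that does not refer to a Lax pair. The standard one is the existence of sufficiently many \emph{hydrodynamic reductions}, introduced by Ferapontov and Khusnutdinova \cite{fk1,fk2} following Gibbons and Tsarev \cite{gt1,gt2}; cf.\ \cite{cal} for a geometric treatment. In (2+1)D it is known to be equivalent to the existence of a Lax pair for a number of classes of systems, see e.g.\ \cite{fms} and references therein.

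In higher dimensions, Ferapontov, Khusnutdinova and Klein \cite{fkk} conjectured that \emph{every evolutionary dispersionless system in four or more independent variables which has an irreducible dispersion relation and is integrable by hydrodynamic reductions is linearly degenerate}. They proved this for two-component systems. Results in the same direction were later obtained for pairs of fully nonlinear first-order equations \cite{dfkn} and for equations of Hirota type \cite{fkn}. In all these cases, as in the description of Lax integrability by self-dual geometry \cite{ck}, the characteristic variety is a quadric. A different picture occurs for the equations governing Bryant's torsion-free $GL(2)$-structures \cite{bry,fkr,km}. Kry\'nski and Mettler \cite{km} wrote them as a four-component system with a Lax pair and observed that its characteristic variety is the tangent developable of a twisted cubic. As far as we know, the conjecture has remained open for more than two components, and the hydrodynamic reductions of systems with contact Lax pairs have not been described.

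In the present paper we show that contact Lax pairs give exactly the exceptions to this conjecture (Theorem~\ref{main}). On the one hand, every system with a nondegenerate contact Lax pair and an irreducible dispersion relation has $N$-component reductions depending on $2N$ arbitrary functions, and is not linearly degenerate. On the other hand, every essentially multidimensional integrable system with an irreducible dispersion relation which is not linearly degenerate is (3+1)D and has a contact Lax pair. No assumption is made on the number of components or on the form of the Lax functions. Along the way we answer in the negative, for determined systems and nondegenerate Lax pairs, the two questions of \cite{as25}: whether the Lax functions can be transcendental, and whether the system can have two or three components.

We proceed as follows. Section~\ref{s2} fixes the setting and states the results. In Section~\ref{s3} we describe the characteristic variety of a system with a contact Lax pair. In Section~\ref{s4} we derive the Lax pair from the reductions. Finally, in Section~\ref{s5} we derive the reductions from the Lax pair and apply the result to families from \cite{as18,bs17,bs19}.

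\section{Linearly degenerate versus contact systems}\label{s2}

\subsection{Basics of characteristic geometry}

Consider a system of $n\geq2$ equations for $n$ unknowns in $D\geq4$ independent variables,
\begin{equation}\label{sys}
\sum_{\alpha=1}^{D}A_\alpha(\bu)\,\bu_{x^\alpha}=0,
\end{equation}
where the matrices $A_\alpha$ are holomorphic on a domain $U\subset\C^n$. Real analytic systems are complexified. All statements are local near a generic point of $U$, and we shrink $U$ without further notice. For $s\in\C^n$ we denote by $d_s$ the derivative with respect to $\bu$ in the direction $s$, the other arguments being fixed.

Let $W=\C^D$ be the space of independent variables. For $\xi\in W^*$ put
\[
A(\xi)=\sum_\alpha\xi_\alpha A_\alpha(\bu),\qquad F(\bu,\xi)=\det A(\xi).
\]
The equation $F=0$ is the \emph{dispersion relation}. The system is \emph{determined} if $F\not\equiv0$, that is, if a linear change of independent variables makes it evolutionary. We shall use two assumptions.
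\begin{itemize}
\item[(A1)] For $\bu\in U$ the polynomial $F(\bu,\cdot)$ is irreducible over $\C$.
\item[(A2)] There is no constant $\theta\neq0$ in $W^*$ with $F(\bu,\xi+\theta)\equiv F(\bu,\xi)$.
\end{itemize}
The first one is the hypothesis of \cite{fkk}. The second says that the dispersion relation involves all $D$ variables. It excludes, for instance, a (2+1)D system with a dummy variable added.

Assume (A1). Let $\X$ be the set of pairs $(\bu,\xi)$ at which $F=0$ and the gradient $F_\xi\in W$ is nonzero. Let $X_{\bu}$ be its fibre over $\bu$, and let $\X^{(N)}$ be the set of tuples $(\bu;\xi^1,\dots,\xi^N)$ with $\xi^i\in X_{\bu}$. By irreducibility all these manifolds are connected, so meromorphic identities on them extend from any nonempty open subset. On $\X$ the adjugate of $A(\xi)$ is nonzero. Hence the right and left kernels of $A(\xi)$ are lines, spanned by the columns and the rows of the adjugate.

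The system is \emph{linearly degenerate} if
\begin{equation}\label{ld}
d_rF(\bu,\xi)=0\qquad\text{for all }(\bu,\xi)\in\X,\quad r\in\ker A(\xi).
\end{equation}
By implicit differentiation this is the condition of \cite{fkk} that the characteristic speeds be constant along the corresponding eigenvectors.

\begin{lemma}\label{lin}
Assume {\rm(A1)}, fix $\bu$, and let $O\subset X_{\bu}$ be open and nonempty.
\begin{itemize}
\item[\rm(a)] On a generic two-dimensional subspace of $W^*$ the polynomial $F$ has $n$ pairwise nonproportional zeros $\zeta^1,\dots,\zeta^n$. Whenever $F$ has exactly $n$ such zeros on a two-dimensional subspace, the right kernels of the $A(\zeta^k)$ span $\C^n$, and so do the left kernels.
\item[\rm(b)] The left kernels of $A(\xi)$, $\xi\in O$, span the space of row vectors.
\item[\rm(c)] If a bilinear map $E$ on $W^*\times\C^n$ satisfies $E(\xi,r)=0$ for $\xi\in O$ and $r\in\ker A(\xi)$, then $E(\eta,s)=\Lambda A(\eta)s$ for some linear map $\Lambda$.
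\end{itemize}
\end{lemma}

\begin{proof}
The first claim of (a) holds because $F$ has no multiple factors. Let $\eta,\eta^0$ be a basis of the subspace with $F(\eta^0)\neq0$, and write $\zeta^k=\eta+t_k\eta^0$. The kernels in question are right eigenspaces of $A(\eta^0)^{-1}A(\eta)$ and left eigenspaces of $A(\eta)A(\eta^0)^{-1}$ for $n$ distinct eigenvalues, which proves (a).

In (b) and (c) we may take $O=X_{\bu}$ by analytic continuation, so (b) follows from (a). For (c), fix $\eta^0$ and define $\Lambda$ by $E(\eta^0,s)=\Lambda A(\eta^0)s$. The difference $E(\eta,s)-\Lambda A(\eta)s$ vanishes for $\eta=\eta^0$ and at the pairs $(\zeta^k,r_k)$ with $r_k\in\ker A(\zeta^k)$. It therefore vanishes at the pairs $(\eta,r_k)$. For generic $\eta$ the $r_k$ span $\C^n$, so the difference is zero.
\end{proof}

\subsection{Hydrodynamic reductions}

Following \cite{fk2}, one looks for solutions $\bu=\bu(R^1,\dots,R^N)$ of (\ref{sys}) whose phases obey commuting diagonal systems $\xi^i_1(R)R^i_{x^\alpha}=\xi^i_\alpha(R)R^i_{x^1}$. Put $\partial_i=\partial/\partial R^i$. An \emph{$N$-component reduction} is thus a local holomorphic map $R\mapsto(\bu;\xi^1,\dots,\xi^N)\in\X^{(N)}$, with pairwise nonproportional $\xi^i$ defined up to scale, such that
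\begin{equation}\label{red}
0\neq\partial_i\bu\in\ker A(\xi^i),\qquad \partial_j\xi^i\in\spn(\xi^i,\xi^j),\quad j\neq i.
\end{equation}
For $\xi^i_1=1$ the second condition says that $\partial_j\xi^i_\alpha/(\xi^j_\alpha-\xi^i_\alpha)$ does not depend on $\alpha$. This is Tsarev's commutativity condition \cite{ts}. One-component reductions are called \emph{simple waves}. Up to reparametrization they depend on $D-2$ functions of one variable.

The system is called \emph{integrable} in \cite{fk2,fkk} if for every $N$ its $N$-component reductions depend on $(D-2)N$ arbitrary functions of one variable. As usual, we take these functions to be the data on the coordinate axes. So integrability means that for $(\bu;\xi^1,\dots,\xi^N)$ in an open dense subset of $\X^{(N)}$, any $N$ simple waves issuing from the points $(\bu,\xi^i)$ are the restrictions of an $N$-component reduction to the $R^i$-axes.

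\subsection{Contact Lax pairs and the main result}

Let $D=4$, with independent variables $x,y,z,t$. The nonlinear contact Lax pair \cite{as18} with holomorphic Lax functions $L(p,\bu)$ and $B(p,\bu)$ is
\begin{equation}\label{lax}
\psi_y=\psi_zL(\psi_x/\psi_z,\bu),\qquad \psi_t=\psi_zB(\psi_x/\psi_z,\bu).
\end{equation}
Below a prime stands for $\partial/\partial p$. By \cite[Theorem~1]{as18}, the compatibility condition for (\ref{lax}), and also for the associated linear contact Lax pair, is
\begin{equation}\label{zc}
L_t-B_y+\{L,B\}_C=0,\qquad \{L,B\}_C=L'B_x-B'L_x+(L-pL')B_z-(B-pB')L_z.
\end{equation}
Introduce the covector $\omega$ and the vectors $Y$, $T$ by
\begin{gather}
\omega=dz+p\,dx+L\,dy+B\,dt,\label{om}\\
Y=\partial_y-L'\partial_x-(L-pL')\partial_z,\qquad T=\partial_t-B'\partial_x-(B-pB')\partial_z.\notag
\end{gather}
The annihilator of $Y$ and $T$ is $\Pi_p=\spn(\omega,\omega')$. Equation (\ref{zc}) reads $T(L)-Y(B)=0$, so its symbol is
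\begin{equation}\label{E}
E_p(\eta,s)=\la\eta,T\ra\,d_sL-\la\eta,Y\ra\,d_sB=(\eta\wedge d_s\omega)(T,Y).
\end{equation}
We say that a determined system (\ref{sys}) \emph{has the contact Lax pair} (\ref{lax}) if it is equivalent to (\ref{zc}) holding for all $p$. In other words,
\begin{equation}\label{ell}
E_p(\eta,s)=\ell(p,\bu)A(\eta)s,
\end{equation}
where the row vectors $\ell(p,\bu)$ span an $n$-dimensional space as $p$ varies. The Lax pair is \emph{nondegenerate} if $1,p,L,B$ are linearly independent as functions of $p$. This means that (\ref{lax}) does not impose a linear relation on $\psi_x,\psi_y,\psi_z,\psi_t$, and it rules out such pairs as $B=0$ with an arbitrary $L$.

\begin{theorem}\label{main}
For a system {\rm(\ref{sys})} with $D\geq4$ and $n\geq2$ satisfying {\rm(A1)} and {\rm(A2)}, the following conditions are equivalent:
\begin{itemize}
\item[\rm i)] the system is integrable and is not linearly degenerate;
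\item[\rm ii)] the system is not linearly degenerate, and a three-component reduction passes through each point of some nonempty open subset of $\X^{(3)}$;
\item[\rm iii)] $D=4$, and the system has a nondegenerate contact Lax pair.
\end{itemize}
\end{theorem}

Clearly i) implies ii). We prove that ii) implies iii) in Section~\ref{s4}, and that iii) implies i) in Section~\ref{s5}.

Recall that a real system is \emph{hyperbolic} at $\bu$ if there is a real $\theta$ with $F(\bu,\theta)\neq0$ such that $\lambda\mapsto F(\bu,\eta+\lambda\theta)$ has only real roots for every real $\eta$. Theorem~\ref{main} and Propositions~\ref{dev} and~\ref{fam} below give the following answer to the conjecture of \cite{fkk}.

\begin{corollary}\label{cor}
An integrable system satisfying {\rm(A1)} and {\rm(A2)} is linearly degenerate if $D\geq5$, or if $n\leq3$, or if it is real and hyperbolic on an open set. For $D=4$ and every $n\geq4$ there is a real integrable system satisfying {\rm(A1)} and {\rm(A2)} which is not linearly degenerate.
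\end{corollary}

\begin{example}\label{ex1}
The simplest counterexample will be the (3+1)D extension of the dispersionless KP equation \cite{as18,bs19}. Here $L=p^2+u_1p+u_0$ and $B=p^3+2u_1p^2+v_1p+v_0$, and (\ref{zc}) gives
\begin{equation}\label{kp}
\begin{aligned}
(u_0)_t&=(v_0)_y+v_1(u_0)_x-u_1(v_0)_x+v_0(u_0)_z-u_0(v_0)_z,\\
(u_1)_t&=(v_1)_y-2(v_0)_x+4u_1(u_0)_x+v_1(u_1)_x-u_1(v_1)_x+v_0(u_1)_z-u_0(v_1)_z,\\
(v_0)_z&=2(v_1)_x-2(u_1)_y-3(u_0)_x-2u_1(u_1)_x+2(u_0u_1)_z,\\
(v_1)_z&=(u_1)_x+2(u_0)_z+2u_1(u_1)_z.
\end{aligned}
\end{equation}
The failure of linear degeneracy is visible in the breaking simple wave
\[
u_0=-2R,\quad u_1=R,\quad v_0=-2R^2,\quad v_1=R^2-3R,
\]
where $R=\varphi\bigl(x+z-Ry-(R^2+3R)t\bigr)$ and $\varphi$ is an arbitrary function.
\end{example}

\section{Characteristic varieties of systems with contact Lax pairs}\label{s3}

In this section (\ref{sys}) is any determined system with a nondegenerate contact Lax pair. We do not assume (A1) or (A2). Fix a generic $\bu$.

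\subsection{The tangent developable}\label{s31}

For generic $p$ the covectors $\omega,\omega',\omega'',\omega'''$ are independent. Let $V(p)\in W$ span the annihilator of the first three. Differentiation gives
\begin{equation}\label{dual}
\la\omega^{(i)},V^{(j)}\ra=0\quad\text{for }i+j\leq2,\qquad \la\omega^{(i)},V^{(j)}\ra\neq0\quad\text{for }i+j=3.
\end{equation}
Thus $V,V',V'',V'''$ are independent and $\spn(V,V')=\spn(Y,T)$. The map
\begin{equation}\label{par}
(p,a,b)\longmapsto\xi=a\,\omega(p)+b\,\omega'(p)
\end{equation}
is an immersion for $b\neq0$, and its tangent hyperplane is the annihilator of $V(p)$. Projectively, its image is the surface swept out by the tangent lines of the \emph{spectral curve} $p\mapsto\omega(p)$. By (\ref{E}) and (\ref{ell}) we have
\begin{equation}\label{left}
\ell(p)A(\xi)=0\qquad\text{for }\xi\in\Pi_p,
\end{equation}
which is an instance of the characteristic property of Lax pairs \cite{ck}. Hence the image of (\ref{par}) lies in the zero set of an irreducible factor $G$ of $F$. On this image $G_\xi=\mu V(p)$ with $\mu\not\equiv0$.

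The spectral curve can be recovered from $G$. Choose a tangent vector field $Z=G_{\xi_\alpha}\partial_{\xi_\beta}-G_{\xi_\beta}\partial_{\xi_\alpha}$ with $Zp\not\equiv0$. Then $G_\xi,ZG_\xi,Z^2G_\xi$ generically span the same space as $V,V',V''$, and $\omega$ is its annihilator normalized as in (\ref{om}). So $p$, $L$, $B$ extend to rational functions on $\{G=0\}$. The same is true of $L'=ZL/Zp$ and the other derivatives, and of $a=\xi_z$ and $b=\xi_x-p\xi_z$. The identities $dp\wedge dL=dp\wedge dB=0$ and (\ref{par}) persist. Therefore, outside a proper subvariety, the whole hypersurface $G=0$ has the local form (\ref{par}), with some branch of the functions $L$ and $B$. A \emph{point of the spectral curve} will mean a value of $p$ together with such a branch.

If (A1) holds, then $G=F$, and all the above functions are meromorphic on $\X$. So are their derivatives in $\bu$ at fixed $p$, and hence so is $\ell$, by (\ref{ell}). Consequently (\ref{ell}) and (\ref{left}) hold on every branch. We call a point of $\X$ \emph{regular} if these functions are holomorphic there and none of $Zp$, $b$, $\ell$, $\omega\wedge\omega'\wedge\omega''\wedge\omega'''$ vanishes. Generic points are regular, and near a regular point $(\bu,p,a,b)$ are coordinates on $\X$. Note also that (A2) now follows from (A1), since the vectors $F_\xi=\mu V(p)$ span $W$.

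\subsection{Restrictions on the Lax functions and on the system}

\begin{proposition}\label{dev}
Let a determined system have a nondegenerate contact Lax pair. Then $L$ and $B$ are algebraic in $p$, and $n\geq4$. If the system is real, it is not hyperbolic at generic $\bu$.
\end{proposition}

\begin{proof}
The rational functions $p$ and $L$ on the irreducible variety $\{G=0\}$ satisfy $dp\wedge dL=0$, so they are algebraically dependent. The same applies to $p$ and $B$.

The identity $G_\xi(\omega+b\omega')=\mu(p,b)V(p)$ extends to $b=0$. There the derivatives of its left-hand side with respect to $p$ and $b$ coincide. Hence $\mu_bV=\mu_pV+\mu V'$, and $\mu(p,0)=0$. Thus $G$ vanishes to second order along the spectral curve. If $\deg G\leq3$, then $G$ vanishes on each chord, i.e., at all points $a\omega(p)+\tilde a\omega(\tilde p)$. These points fill an open set, because $\omega(p),\omega'(p),\omega(\tilde p),\omega'(\tilde p)$ are independent for $\tilde p\neq p$ close to $p$. This contradiction gives $n\geq\deg G\geq4$.

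Suppose that $F$ is hyperbolic with respect to $\theta$, and normalize $G$ by $G(\theta)=1$. For real $\eta$ the polynomial $G(\eta+\lambda\theta)$ is monic with real roots. So $G$ is real and its real zeros are Zariski dense in $\{G=0\}$. Recovering $\omega$ from $G$ near a generic real zero, we get a real branch of the spectral curve. Choose a generic real $p_0$ on it and normalize $V$ by $\la\theta,V\ra=1$. For real $\eta$ put $h(p)=\la\eta,V(p)\ra$. If $h'(p_*)=0$, then $\eta-h(p_*)\theta$ lies in $\Pi_{p_*}$, so $h(p_*)$ must be real. But $V,\dots,V'''$ are independent, so for small real $\epsilon$ we can choose $\eta=\eta^0+\epsilon^2\eta^1$ with
\[
h(p)=(p-p_0)^3+3\epsilon^2(p-p_0)+O\bigl((p-p_0)^4\bigr).
\]
This function has a critical point $p_*=p_0+\mathrm{i}\epsilon+O(\epsilon^2)$, and the critical value $2\mathrm{i}\epsilon^3+O(\epsilon^4)$ is not real.
\end{proof}

\section{From hydrodynamic reductions to contact Lax pairs}\label{s4}

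Here we assume (A1), (A2) and condition ii) of Theorem~\ref{main}, with any $D\geq4$. The idea is to let the characteristic covectors of a reduction collide. Since the system is not linearly degenerate, the equations of the reduction then acquire a pole, and compatibility severely restricts that pole. In (2+1)D such poles on the diagonal are a familiar feature of systems of Gibbons--Tsarev type, cf.\ \cite{os,od}.

\subsection{The three-wave identity}

Normalize all characteristic covectors by $\xi_1=1$. Let $r(\xi)=r(\bu,\xi)$ be a column of the adjugate of $A(\xi)$ which does not vanish identically on $\X$. For $\xi,\eta\in X_{\bu}$ put
\[
\Delta(\xi,\eta)=\la\eta,F_\xi(\bu,\xi)\ra,\qquad
\beta(\xi,\eta)=-\frac{d_{r(\eta)}F(\bu,\xi)}{\Delta(\xi,\eta)}.
\]
Here $\Delta\not\equiv0$, because $X_{\bu}$ does not lie in a hyperplane. Differentiating $F(\bu,\xi^i)=0$, we see that near a generic point (\ref{red}) takes the form
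\begin{equation}\label{red2}
\partial_j\bu=h_j\,r(\xi^j),\qquad \partial_j\xi^i=\Gamma_{ij}(\xi^j-\xi^i),\qquad \Gamma_{ij}=h_j\,\beta(\xi^i,\xi^j),
\end{equation}
with $h_j\neq0$. For $\zeta\in X_{\bu}$ let $\Dz$ be the derivation acting on functions of $(\bu,\xi,\eta)$ by
\[
\Dz\bu=r(\zeta),\qquad \Dz\xi=\beta(\xi,\zeta)(\zeta-\xi),\qquad \Dz\eta=\beta(\eta,\zeta)(\zeta-\eta).
\]
Then $\partial_k=h_k\mathcal{D}_{\xi^k}$ on functions of $(\bu,\xi^i,\xi^j)$ whenever $k\neq i,j$.

The equality $\partial_k\partial_j\bu=\partial_j\partial_k\bu$ reads
\[
(\partial_kh_j)\,r(\xi^j)-(\partial_jh_k)\,r(\xi^k)=h_jh_k\bigl(\mathcal{D}_{\xi^j}r(\xi^k)-\mathcal{D}_{\xi^k}r(\xi^j)\bigr).
\]
The vectors $r(\xi^j)$ and $r(\xi^k)$ are generically independent by Lemma~\ref{lin}(a). So Cramer's rule gives $\partial_kh_j=h_jh_k\gamma(\xi^j,\xi^k)$, where $\gamma$ is a meromorphic function of $(\bu,\xi^j,\xi^k)$ that does not depend on the reduction. Next, generic $\xi^i,\xi^j,\xi^k$ are independent, and the coefficient of $\xi^j-\xi^i$ in $\partial_k\partial_j\xi^i=\partial_j\partial_k\xi^i$ gives Tsarev's relation \cite{ts}
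\[
\partial_k\Gamma_{ij}=\Gamma_{ik}\Gamma_{kj}+\Gamma_{ij}\Gamma_{jk}-\Gamma_{ij}\Gamma_{ik}.
\]
Dividing by $h_jh_k$, we obtain
\begin{equation}\label{three}
\Dz\beta(\xi,\eta)=\beta(\xi,\zeta)\beta(\zeta,\eta)+\beta(\xi,\eta)\bigl[\beta(\eta,\zeta)-\beta(\xi,\zeta)-\gamma(\eta,\zeta)\bigr].
\end{equation}
By ii) this holds on an open set of triples, and hence identically.

Now take a generic $(\bu,\xi,\zeta)$ and let $\eta$ be close to $\xi$. Then (\ref{three}) has the form $\Dz\beta=c_0+c_1\beta$ with $\beta=\beta(\xi,\eta)$ and holomorphic $c_0,c_1$. Since (\ref{ld}) fails, the function $M=\beta\Delta$ is holomorphic and nonzero near $\eta=\xi$. Substituting $\beta=M/\Delta$ gives
\begin{equation}\label{key}
\Dz\Delta=c\,\Delta,
\end{equation}
where $c=(\Dz M-c_1M-c_0\Delta)/M$ is \emph{holomorphic} near $\eta=\xi$. A relation of the same form holds for the product of $\Delta$ and any nonvanishing holomorphic function. This is the only consequence of ii) that we need besides the failure of (\ref{ld}).

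\subsection{The characteristic variety is developable}

Near a generic point write the characteristic variety as a graph $\xi=(1,q,\Theta(q,\bu))$ with $q\in\C^{D-2}$. Let $H\neq0$ be the Hessian of $\Theta$ with respect to $q$. If $\xi$ and $\eta$ have coordinates $q$ and $\hat q$, then $\Delta=F_{\xi_D}\delta$, where
\begin{equation}\label{graph}
\delta(q,\hat q)=\Theta(\hat q)-\Theta(q)-\Theta_q(q)\cdot(\hat q-q),\qquad
\beta(\xi,\eta)=\frac{d_{r(\eta)}\Theta(q)}{\delta(q,\hat q)}.
\end{equation}
The failure of (\ref{ld}) means that $\nu=d_{r(\xi)}\Theta(q)$ is nonzero.

\begin{lemma}\label{rank}
At a generic point the Hessian $H$ has rank one.
\end{lemma}

\begin{proof}
Let $\zeta$ lie in the same chart, with coordinate $\tilde q$. Put $\hat q=q+e$ and write $\beta$ for $\beta(\xi,\zeta)$. Let $\partial_e$ denote the derivative with respect to $q$ in the direction $e$ at fixed $\tilde q$. We have
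\[
\delta=\tfrac12H(e,e)+O(|e|^3),\qquad \Dz q=\beta\,(\tilde q-q),\qquad
\Dz e=(\partial_e\beta)(\tilde q-q)-\beta e+O(|e|^2).
\]
The terms of (\ref{key}) that are quadratic in $e$ show that the form
\[
Q(e)=(d_{r(\zeta)}H)(e,e)+\beta\,(\partial_{\tilde q-q}H)(e,e)+2(\partial_e\beta)\,H(\tilde q-q,e)
\]
is proportional to $H(e,e)$. This holds for generic $\tilde q$, and by continuity whenever $\delta(q,\tilde q)\neq0$.

Take $\tilde q=q+\epsilon e_0$ with $H(e_0,e_0)\neq0$. Since $\partial_e\delta(q,\tilde q)=-H(\tilde q-q,e)$, formula (\ref{graph}) yields
\[
\beta=O(\epsilon^{-2}),\qquad \partial_e\beta=\frac{4\nu H(e_0,e)}{\epsilon^3H(e_0,e_0)^2}+O(\epsilon^{-2}).
\]
Therefore $\epsilon^2Q(e)\to8\nu H(e_0,e)^2/H(e_0,e_0)^2$ as $\epsilon\to0$. The limit is a nonzero form of rank one, and it is proportional to $H$.
\end{proof}

The tangent hyperplane at $\xi$ is given by the vector $V=(q\cdot\Theta_q-\Theta,-\Theta_q,1)\in W$. By Lemma~\ref{rank} the map $q\mapsto V$ has rank one. Hence locally $V=V(p,\bu)$ for a function $p(q,\bu)$ with $p_q\neq0$, and $V$, $V'$ are independent. The rest of the argument is valid for any choice of the parameter $p$ and of the scale of $V$.

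At fixed $\bu$ we have $\la\xi,V\ra=\la d\xi,V\ra=0$, whence $\la\xi,V'\ra=0$. Let $\Pi_p\subset W^*$ be the annihilator of $V$ and $V'$. A count of dimensions shows that the level sets of $p$ are open in $\Pi_p\cap\{\xi_1=1\}$. Moreover, $\la\xi,V''\ra\neq0$. Indeed, otherwise $\la d\xi,V'\ra=-\la\xi,V''\ra dp$ would vanish, and $V'$ would be proportional to $V$. By Taylor's formula,
\[
\la\eta,V(p(\xi))\ra=\bigl(p(\xi)-p(\eta)\bigr)^2\times(\text{a nonvanishing function})
\]
near $\eta=\xi$. The left-hand side equals $\Delta$ up to a nonvanishing factor. So (\ref{key}) says that $\Dz(p(\xi)-p(\eta))$ is divisible by $p(\xi)-p(\eta)$. In other words, $\Dz p$ is constant on the level sets of $p$.

Define the meromorphic vector function
\[
\Phi_\zeta(p)=\frac{d_{r(\zeta)}V(p)}{\la\zeta,V(p)\ra}.
\]
Applying $\Dz$ to $\la\xi,V\ra=0$ gives $\beta(\xi,\zeta)=-\la\xi,\Phi_\zeta\ra$. Applying it to $\la\xi,V'\ra=0$, and using $d_{r(\zeta)}V'=\la\zeta,V'\ra\Phi_\zeta+\la\zeta,V\ra\Phi_\zeta'$, we then get
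\[
\bigl\la\xi,\ \la\zeta,V\ra\Phi_\zeta'+(\Dz p)V''\bigr\ra=0.
\]
The vector on the right is the same for all $\xi$ in a level set of $p$, and these $\xi$ span $\Pi_p$. Hence
\begin{equation}\label{osc}
\Phi_\zeta'\in\spn(V,V',V'').
\end{equation}
We have shown this for generic $(\bu,p,\zeta)$. By continuity it holds whenever $\la\zeta,V(p)\ra\neq0$.

\subsection{The number of independent variables}

\begin{lemma}\label{span}
For generic $\bu$ the vectors $V(p,\bu)$ span $W$ as $p$ varies.
\end{lemma}

\begin{proof}
Let $S=S(\bu)$ be their span. It has dimension at least three, because $\la\xi,V''\ra\neq0$. Let $\theta(\bu)$ be a local holomorphic section of the annihilator $S^\perp$. By (\ref{osc}) the quantity $\la\theta,\Phi_\zeta\ra$ does not depend on $p$. Since
\[
\la d_{r(\zeta)}\theta,V\ra=-\la\theta,d_{r(\zeta)}V\ra=-\la\theta,\Phi_\zeta\ra\la\zeta,V\ra,
\]
the restriction of $\zeta\wedge d_{r(\zeta)}\theta$ to $S$ vanishes. By Lemma~\ref{lin}(c),
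\[
(\eta\wedge d_s\theta)|_S=\Lambda A(\eta)s
\]
for a linear map $\Lambda:\C^n\to\bigwedge^2S^*$. As $A(\eta)$ is invertible for generic $\eta$, every two-form $\rho$ in the image of $\Lambda$ satisfies $\eta|_S\wedge\rho=0$ for generic $\eta$, hence for all $\eta$. For $\dim S\geq3$ this forces $\rho=0$.

Thus $\Lambda=0$, and $d_s\theta\in S^\perp$ for all $s$. So $S^\perp$ does not depend on $\bu$. For a constant $\theta\in S^\perp$ the polynomial $\la\theta,F_\xi\ra$ has degree less than $n$ and vanishes on an open subset of $X_{\bu}$. It is zero by (A1), and then $\theta=0$ by (A2).
\end{proof}

\begin{lemma}\label{four}
We have $D=4$.
\end{lemma}

\begin{proof}
Take a generic $\zeta$ and put $p_0=p(\zeta)$. By Lemma~\ref{span} the vectors $V,V',\dots,V^{(D-1)}$ form a basis near $p_0$. Write
\[
V^{(D)}=\sum_{k=0}^{D-1}\kappa_kV^{(k)},\qquad \Phi_\zeta=\sum_{k=0}^{D-1}c_kV^{(k)},
\]
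with holomorphic $\kappa_k(p)$. The function $\la\zeta,V(p)\ra$ has a zero of order exactly two at $p_0$, so each $c_k(p)$ has at most a double pole there. The number $\la\zeta,d_{r(\zeta)}V(p_0)\ra$ is a nonzero multiple of $d_{r(\zeta)}F(\bu,\zeta)\neq0$. So $\la\zeta,\Phi_\zeta\ra$ does have a double pole. As $\la\zeta,V\ra$ and $\la\zeta,V'\ra$ vanish at $p_0$, some $c_k$ with $k\geq2$ is singular.

Condition (\ref{osc}) reads
\[
c_{k-1}=-c_k'-\kappa_kc_{D-1},\qquad k=3,\dots,D-1.
\]
If $c_{D-1}$ were holomorphic, all $c_k$ with $k\geq2$ would be holomorphic too. Hence $c_{D-1}$ has a pole of some order $l\geq1$. Each step of the recursion raises the order by one, so $c_2$ has a pole of order $l+D-3$. This order is at most two, whence $D\leq4$.
\end{proof}

\subsection{Recovering the Lax pair}

Call the independent variables $x,y,z,t$, and let $\omega(p,\bu)$ span the annihilator of $V,V',V''$. Relations (\ref{dual}) hold. So the components of $\omega$ are linearly independent functions of $p$, and $\Pi_p=\spn(\omega,\omega')$. After rescaling $\omega$ and changing the parameter $p$ we may assume that $\omega$ has the form (\ref{om}). This defines a nondegenerate pair $L$, $B$.

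By (\ref{osc}) we have $\la\omega,\Phi_\zeta'\ra=0$. With $r=r(\zeta)$ this reads
\[
\la\zeta,V\ra\la\omega,d_rV'\ra=\la\zeta,V'\ra\la\omega,d_rV\ra.
\]
Since $\la\omega,V\ra=\la\omega,V'\ra=0$, we can move $d_r$ onto $\omega$ and obtain $(\zeta\wedge d_r\omega)(V,V')=0$. The vectors $V,V'$ span the same plane as $Y,T$, so $E_p(\zeta,r(\zeta))=0$. Lemma~\ref{lin}(c) now gives (\ref{ell}) with some row vector $\ell(p,\bu)$.

If $\ell\equiv0$, then $L$ and $B$ do not depend on $\bu$ by (\ref{E}). Neither does the characteristic variety, and the system is linearly degenerate, contrary to ii). So $\ell\not\equiv0$. By (\ref{left}), $\ell(p(\xi))$ spans the left kernel of $A(\xi)$ for $\xi$ in an open subset of $X_{\bu}$. By Lemma~\ref{lin}(b) these vectors span an $n$-dimensional space. Thus (\ref{sys}) is equivalent to (\ref{zc}), and ii) implies iii). \qed

\section{From contact Lax pairs to hydrodynamic reductions}\label{s5}

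\subsection{General construction}

Assume (A1) and condition iii), and use the notation of Section~\ref{s31}. We follow the scheme of Gibbons and Tsarev \cite{gt1,gt2}, in which reductions arise from compatible equations of L\"owner type, cf.\ also \cite{os,od}. As the Lax functions are not given explicitly, compatibility will be deduced from a uniqueness lemma.

Call a two-dimensional subspace $P\subset W^*$ \emph{good} if $F|_P$ has exactly $n$ pairwise nonproportional zeros $\zeta^1,\dots,\zeta^n$ and all of them are regular. Let $\pi_1,\dots,\pi_n$ be the corresponding points of the spectral curve. Then $P\cap\Pi_{\pi_k}=\C\zeta^k$, because $F$ vanishes on $\Pi_{\pi_k}$ but not on $P$. The nonregular zeros of $F$ have codimension at least two, so a generic $P$ is good. Hence a generic pair of points of $X_{\bu}$ spans a good subspace.

\begin{lemma}\label{uniq}
Let $P$ be good. If $s\in\C^n$ satisfies $d_s\omega(\pi_k)\in P+\Pi_{\pi_k}$ for $k=1,\dots,n$, then $s=0$.
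\end{lemma}

\begin{proof}
The image of $P$ in $W^*/\Pi_{\pi_k}$ is a line. So (\ref{E}) and (\ref{ell}) give $\ell(\pi_k)A(\eta)s=0$ for all $\eta\in P$. By (\ref{left}) and Lemma~\ref{lin}(a) the vectors $\ell(\pi_k)$ form a basis. It remains to choose $\eta\in P$ with $F(\eta)\neq0$.
\end{proof}

\begin{lemma}\label{loew}
Let a regular point $\xi=a\omega(p_0)+b\omega'(p_0)$ lie in a good subspace. Then there is a unique $r\in\ker A(\xi)$ such that, on every branch,
\begin{equation}\label{L}
d_r\omega+f\omega'+g\omega=\phi\,\xi,\qquad f=\bigl(b-a(p-p_0)\bigr)\phi,\qquad g=a\phi,
\end{equation}
where $\phi(p)$ is holomorphic wherever $\xi\notin\Pi_p$, and $\phi-1/(p-p_0)$ is holomorphic at the point $p_0$. These data depend holomorphically on $(\bu,\xi)$, and $r$ is homogeneous of degree one in $\xi$. Moreover, $d_rF(\bu,\xi)\neq0$, so the system is not linearly degenerate.
\end{lemma}

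\begin{proof}
Take any nonzero $r\in\ker A(\xi)$ depending holomorphically on $(\bu,\xi)$. By (\ref{ell}) we have $E_p(\xi,r)=0$ for all $p$, that is,
\begin{equation}\label{LB}
d_rL=\phi\,\la\xi,Y\ra,\qquad d_rB=\phi\,\la\xi,T\ra
\end{equation}
for a function $\phi$ which is holomorphic wherever $\xi\notin\Pi_p$. Thus $d_r\omega-\phi\xi\in\Pi_p$, and the coefficients of $dz$ and $dx$ give (\ref{L}).

At $p_0$ the functions $\la\xi,Y\ra$ and $\la\xi,T\ra$ vanish. Their derivatives there are $-bL''$ and $-bB''$, which are not both zero. So $(p-p_0)\phi$ is holomorphic in all variables. If $\phi$ had no pole at $p_0$, then $r$ would satisfy the hypothesis of Lemma~\ref{uniq} for a good $P$ containing $\xi$, which is impossible. Dividing $r$ by the residue of $\phi$ gives the required normalization. Uniqueness and homogeneity follow.

Put $\tau=p-p_0$ and $\kappa=\la\xi,V''(p_0)\ra$, which is nonzero by (\ref{dual}). From (\ref{L}),
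\[
\la d_r\omega,V\ra=\phi\la\xi,V\ra=\tfrac12\kappa\tau+O(\tau^2),\qquad
\la d_r\omega,V'\ra=\phi\la\xi,V'\ra=\kappa+O(\tau).
\]
Hence $\la d_r\omega,V\ra=0$ and $\la d_r\omega',V\ra=-\kappa/2$ at $p_0$. Differentiating $F(\bu,a\omega+b\omega')=0$ at fixed $p_0,a,b$, we find
\[
d_rF=-\mu\la a\,d_r\omega+b\,d_r\omega',V\ra=\mu b\kappa/2\neq0.\qedhere
\]
\end{proof}

Now work on the open dense subset of $\X^{(N)}$ where each pair $\xi^i,\xi^j$ spans a good subspace. Write $\xi^i=a_i\omega(p_i)+b_i\omega'(p_i)$, and let $r_i,\phi_i,f_i,g_i$ be the data attached to $\xi^i$ by Lemma~\ref{loew}. Consider the following system, in which $j\neq i$:
\begin{equation}\label{GT}
\begin{gathered}
\partial_j\bu=r_j,\qquad \partial_jp_i=f_j(p_i),\\
\partial_jb_i=2b_if_j'(p_i),\qquad \partial_ja_i=a_if_j'(p_i)+b_ig_j'(p_i).
\end{gathered}
\end{equation}

\begin{proposition}\label{comp}
The compatibility conditions of {\rm(\ref{GT})} hold identically, and every solution of {\rm(\ref{GT})} is an $N$-component reduction.
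\end{proposition}

\begin{proof}
Let $\nabla_j$ be the derivation which acts on $\bu$ and on $p_i,a_i,b_i$, $i\neq j$, according to (\ref{GT}), and on an additional variable $p$ by $\nabla_jp=f_j(p)$. For any function $h$ of these variables,
\begin{equation}\label{com}
\nabla_j(h')=(\nabla_jh)'-f_j'h'.
\end{equation}
Equation (\ref{L}) and its derivative in $p$ read
\begin{equation}\label{nom}
\nabla_j\omega=\phi_j\xi^j-g_j\omega,\qquad \nabla_j\omega'=\phi_j'\xi^j-g_j'\omega-(f_j'+g_j)\omega'.
\end{equation}
Evaluating these at $p=p_i$ and using (\ref{GT}), we get
\begin{equation}\label{nxi}
\nabla_j\xi^i=\bigl(a_i\phi_j(p_i)+b_i\phi_j'(p_i)\bigr)\xi^j+\bigl(f_j'(p_i)-g_j(p_i)\bigr)\xi^i.
\end{equation}
So solutions of (\ref{GT}) satisfy (\ref{red}).

To prove compatibility, fix $i\neq j$ and put
\[
P=\spn(\xi^i,\xi^j),\quad s=\nabla_jr_i-\nabla_ir_j,\quad \mathsf f=\nabla_jf_i-\nabla_if_j,\quad \mathsf g=\nabla_jg_i-\nabla_ig_j.
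\]
Since $\omega$ depends only on $\bu$ and $p$, we have $[\nabla_j,\nabla_i]\omega=d_s\omega+\mathsf f\omega'$. By (\ref{nom}) and (\ref{nxi}) the same commutator equals $-\mathsf g\omega$ modulo $P$. Thus, on every branch,
\begin{equation}\label{curv}
d_s\omega+\mathsf f\omega'+\mathsf g\omega\in P.
\end{equation}

The functions $\mathsf f$ and $\mathsf g$ are holomorphic wherever $\xi^i,\xi^j\notin\Pi_p$. We claim that they are also holomorphic at $p_i$ and $p_j$. Put $\tau=p-p_i$. Then $f_i-b_i/\tau$ and $g_i-a_i/\tau$ are holomorphic, and $\nabla_j\tau=f_j'(p_i)\tau+O(\tau^2)$. Therefore, modulo holomorphic terms,
\begin{align*}
\nabla_jf_i&\equiv\frac{\nabla_jb_i-b_if_j'(p_i)}{\tau}=\frac{b_if_j'(p_i)}{\tau}\equiv f_if_j'\equiv\nabla_if_j,\\
\nabla_jg_i&\equiv\frac{\nabla_ja_i-a_if_j'(p_i)}{\tau}=\frac{b_ig_j'(p_i)}{\tau}\equiv f_ig_j'\equiv\nabla_ig_j.
\end{align*}
The point $p_j$ is treated in the same way. Hence (\ref{curv}) holds with finite $\mathsf f,\mathsf g$ at all $n$ points $\pi_k$ associated with $P$. By Lemma~\ref{uniq}, $s=0$, which is the compatibility condition for $\bu$.

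Now (\ref{curv}) says that $\mathsf f\omega'+\mathsf g\omega\in P\cap\Pi_p$. This intersection is nonzero only if $\Pi_p$ contains one of the $\zeta^k$. That happens only at isolated points of each branch, since $\la\zeta^k,V(p)\ra\not\equiv0$. Hence $\mathsf f=\mathsf g=0$.

Finally, let $k\neq i,j$. From (\ref{GT}) and (\ref{com}), with the right-hand sides evaluated at $p=p_k$,
\begin{align*}
\nabla_j\nabla_ip_k&=\nabla_jf_i,\\
\nabla_j\nabla_ib_k&=2b_k(\nabla_jf_i)'+2b_kf_i'f_j',\\
\nabla_j\nabla_ia_k&=a_k(\nabla_jf_i)'+b_k(\nabla_jg_i)'+b_k(f_i'g_j'+f_j'g_i').
\end{align*}
All three expressions are symmetric in $i$ and $j$, because $\mathsf f=\mathsf g=0$.
\end{proof}

We now use a theorem of Darboux \cite[Livre~III, Ch.~I]{dar}. Suppose that for each unknown $w$ the derivatives $\partial_jw$, $j\in J_w$, are prescribed as holomorphic functions of the unknowns. Suppose also that for distinct $j,k\in J_w$ the two expressions for $\partial_j\partial_kw$ involve only prescribed derivatives and agree identically. Then there is a unique local solution for which each $w$ is a given function on the subspace $\{R^j=0,\ j\in J_w\}$.

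By Proposition~\ref{comp} this theorem applies to (\ref{GT}). The free data are $\bu(0)$ and the restrictions of $p_i,a_i,b_i$ to the $R^i$-axis. Given $N$ simple waves issuing from a generic point, rescale $\xi^i$ along the $i$th one so that $d\bu/dR^i=r_i$, and take the resulting $p_i,a_i,b_i$ as data. On the $R^i$-axis the solution $\bu$ of (\ref{GT}) obeys the same ordinary differential equation as the given wave, so the two coincide. We obtain $3N$ arbitrary functions, or $2N$ up to reparametrization of the $R^i$. Thus the system is integrable. By Lemma~\ref{loew} it is not linearly degenerate, and the proof of Theorem~\ref{main} is complete. \qed

\subsection{Polynomial and rational Lax functions}

It remains to check that (A1) holds for concrete systems. Consider the following families from \cite{as18,bs17,bs19}, in which the coefficients and the poles are the unknowns:
\begin{align}
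L&=p^m+\sum_{i=0}^{m-1}u_ip^i+\sum_{j=1}^{l}\frac{c_j}{p-w_j},&
B&=p^k+\frac{k-1}{m-1}u_{m-1}p^{k-1}+\sum_{j=0}^{k-2}v_jp^j,\label{f1}\\
L&=\sum_{i=1}^{m}\frac{c_i}{p-u_i},&
B&=\sum_{j=1}^{k}\frac{w_j}{p-v_j},\label{f2}\\
L&=p+\sum_{i=0}^{l}u_ip^{-i},&
B&=\sum_{j=1}^{k}v_jp^j.\label{f3}
\end{align}
In (\ref{f1}) we take distinct $m,k\geq2$ and $l\geq0$, so that $n=m+k-1+2l$. In (\ref{f2}) we take $m,k\geq1$, so that $n=2(m+k)$. In (\ref{f3}) we take $l\geq1$ and $k\geq2$, so that $n=k+l+1$. All these pairs are nondegenerate.

\begin{proposition}\label{fam}
The systems {\rm(\ref{zc})} associated with {\rm(\ref{f1})--(\ref{f3})} satisfy {\rm(A1)} and {\rm(A2)} near a generic $\bu$. Hence they are integrable by hydrodynamic reductions and are not linearly degenerate.
\end{proposition}

\begin{proof}
For (\ref{f1}) the left-hand side of (\ref{zc}) has at most double poles at the $w_j$. Its polynomial part has degree at most $m+k-2$, since the terms with $p^{m+k-1}$ cancel. For (\ref{f2}) it has at most double poles at the $u_i$ and $v_j$ and vanishes at infinity. For (\ref{f3}) it is a combination of $p^{-l},\dots,p^k$. In each case we get $n$ equations, and (\ref{ell}) holds with $n$ linearly independent functions of $p$ as the entries of $\ell$.

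To see that the systems are determined, we exhibit $\eta$ for which $E_p(\eta,s)\equiv0$ implies $s=0$. For (\ref{f2}) and (\ref{f3}) take $\eta=dy+dt$. Then $E_p=d_sL-d_sB$, and the claim is clear. For (\ref{f1}) take a generic $\eta$. Then $\la\eta,Y\ra$ has $m+2l$ finite zeros, and none of them is a zero of $\la\eta,T\ra$. They must all be zeros of $d_sL$, whose numerator has degree at most $m-1+2l$. So $d_sL=0$, then $d_sB=0$, and $s=0$.

Since $L$ and $B$ are rational, Section~\ref{s31} shows that (\ref{par}) is a birational map onto $\{G=0\}$. So a generic point of this ruled surface lies on just one of the lines $\Pi_p$. The degree of such a surface equals the degree of its curve of lines in the Pl\"ucker embedding, see e.g.\ \cite[Lecture~19]{har}. Up to signs, the components of $\omega\wedge\omega'$ are
\[
1,\quad L',\quad B',\quad L-pL',\quad B-pB',\quad LB'-BL'.
\]
Hence $\deg G$ is the sum, over the points of the Riemann sphere, of the highest pole orders of these six functions. For (\ref{f1}) the contributions are $m+k-1$ at infinity and $2$ at each $w_j$. For (\ref{f2}) they are $2$ at each $u_i$ and each $v_j$. For (\ref{f3}) they are $l+1$ at zero and $k$ at infinity. In all cases $\deg G=n=\deg F$. So (A1) holds, and (A2) follows as in Section~\ref{s31}. Now apply Theorem~\ref{main}.
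\end{proof}

Taking $m=2$, $l=0$ and $k=n-1$ in (\ref{f1}) gives the systems required in Corollary~\ref{cor}.

\begin{example}
Let us make (\ref{GT}) explicit for the family (\ref{f1}). By (\ref{LB}), $\phi_i=d_{r_i}B/\la\xi^i,T\ra$ is rational in $p$. For generic $\xi^i$ it vanishes at infinity and has no pole except $p_i$. So $\phi_i=1/(p-p_i)$, and for $j\neq i$
\begin{equation}\label{GT1}
\partial_jp_i=\frac{b_j}{p_i-p_j}-a_j,\qquad
\partial_jb_i=-\frac{2b_ib_j}{(p_i-p_j)^2},\qquad
\partial_ja_i=-\frac{a_ib_j+a_jb_i}{(p_i-p_j)^2}.
\end{equation}
This system is the same for all $m$, $k$ and $l$. For $a_i=0$ it becomes the Gibbons--Tsarev system \cite{gt1}, in agreement with the fact that the dependence on $z$ then disappears. For $a_i\neq0$ the phases obey the three commuting systems
\[
R^i_x=\Bigl(p_i+\frac{b_i}{a_i}\Bigr)R^i_z,\quad
R^i_y=\Bigl(L(p_i)+\frac{b_i}{a_i}L'(p_i)\Bigr)R^i_z,\quad
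R^i_t=\Bigl(B(p_i)+\frac{b_i}{a_i}B'(p_i)\Bigr)R^i_z,
\]
to which the generalized hodograph method \cite{ts} applies. The unknowns $\bu$ are found from (\ref{LB}). For the system (\ref{kp}) of Example~\ref{ex1} this amounts to the quadratures
\begin{align*}
\partial_iu_1&=a_i,& \partial_iv_1&=(2u_1-p_i)a_i-3b_i,\\
\partial_iu_0&=-p_ia_i-2b_i,& \partial_iv_0&=-p_i(p_i+2u_1)a_i-(3p_i+4u_1)b_i.
\end{align*}
Real data for (\ref{GT1}) give real $N$-phase solutions of (\ref{kp}) for every $N$.
\end{example}

\end{document}
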